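\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\pmone}{\{\pm1\}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\predisc}{\mathsf{PrefixDisc}}

\title{Smoothed Prefix Discrepancy without Duality or Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Jiang, Meka, Singla and Sinha proved that, after a small random
perturbation, any $T$ vectors in the unit ball of $\R^d$ can with high
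probability be signed so that all prefix sums have $\ell_\infty$-norm
$O(\sqrt{\log d+\log\log T})$. We give a short, self-contained proof of this
theorem. Like the original, it finds a fractional signing for each block of
vectors and then rounds it.
\begin{itemize}
\item The fractional signing is given by a one-line formula, and is analyzed by
one application of the Azuma--Hoeffding inequality. This replaces the linear
program, its dual, the net and the chaining argument.
\item The rounding is proved from scratch, by an elementary inequality for
convex functions of one variable. This replaces Banaszczyk's theorem and
bit-by-bit rounding.
\end{itemize}
The same proof covers an adversary who chooses each vector after seeing the
earlier perturbations.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The \emph{prefix discrepancy} of a sequence $v_1,\ldots,v_T\in\R^d$ is
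\[
\predisc(v_1,\ldots,v_T):=\min_{x\in\pmone^T}\ \max_{\tau\in[T]}\
\Big\|\sum_{t\le\tau}x_tv_t\Big\|_\infty .
\]
Its study goes back to Spencer~\cite{Spe77}. For vectors in the Euclidean unit
ball $\B_2^d$, B\'ar\'any and Grinberg~\cite{BG81} bounded it by $O(d)$, and
Banaszczyk obtained a much better dependence on $d$ by allowing the bound to
grow with $T$.

\begin{theorem}[\cite{Ban12}]\label{thm:ban}
All $v_1,\ldots,v_T\in\B_2^d$ satisfy
$\predisc(v_1,\ldots,v_T)=O(\sqrt{\log d+\log T})$.
\end{theorem}

There has been much recent progress nearby. Aden-Ali~\cite{Ade26} gave an
elementary online algorithm that attains Theorem~\ref{thm:ban}. Guo, Fang and
Lu~\cite{GFL26} proved the Koml\'os conjecture, and Karingula and
Lovett~\cite{KL26} simplified their proof. That result concerns only the final
sum, and its analog for prefixes was refuted by Kintali (see~\cite{KL26}).
A preprint of OpenAI~\cite{OAI26} bounds all prefixes by $O(\sqrt d)$ in the
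Euclidean norm, for every $T$. None of these bounds implies the theorem that we
turn to next.

\subsection{Smoothed Analysis of Prefix Discrepancy}

In the smoothed model of Bansal, Jiang, Meka, Singla and Sinha~\cite{BJMSS22},
the input is $v_t=\bar v_t+\hat v_t$. Here $\bar v_1,\ldots,\bar v_T\in\B_2^d$
are arbitrary fixed vectors and $\hat v_1,\ldots,\hat v_T\in\B_2^d$ are
independent random perturbations. Their main theorem replaces $\log T$ by
$\log\log T$ in this model.

\begin{theorem}[Smoothed upper bound, {\cite[Theorem 1.2]{BJMSS22}}]\label{thm:smooth}
If $\Cov(\hat v_t)\succcurlyeq\eps^2I_d$ for all $t$, where
$\eps\ge1/\poly(d,\log T)$, then with probability at least $1-1/\poly(T)$,
\[
\predisc(v_1,\ldots,v_T)=O\big(\sqrt{\log d+\log\log T}\big).
\]
\end{theorem}

We know of no earlier proof other than the original one. We prove the following
version, which has explicit constants and does not require independence.

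\begin{theorem}[Explicit bound]\label{thm:main}
Let $\eps,\delta\in(0,1]$. Let $v_1,\ldots,v_T$ be random vectors in $\R^d$
such that, almost surely,
\[
\|v_t\|_2\le2\qquad\text{and}\qquad
\Sigma_t:=\E\big[v_tv_t^\top\mid v_1,\ldots,v_{t-1}\big]\succcurlyeq\eps^2I_d
\qquad\text{for all }t\in[T].
\]
Put $n:=\lceil10^5\,d\,\eps^{-4}\ln(2dT/\delta)\rceil$. Then
$\predisc(v_1,\ldots,v_T)\le96\sqrt{\ln(3dn)}$ with probability at least
$1-\delta$.
\end{theorem}

Theorem~\ref{thm:smooth} is a special case. In the smoothed model we have
$\|v_t\|_2\le2$ and $\eps\le1$, and independence gives
$\Sigma_t=\Cov(\hat v_t)+\E[v_t]\,\E[v_t]^\top\succcurlyeq\eps^2I_d$. Taking
$\delta=T^{-c}$ for any constant $c>0$ yields $n\le\poly(d,\log T)$, and hence
$\ln(3dn)=O(\log d+\log\log T)$. The hypotheses also hold if $\bar v_t$ is
chosen as a function of $v_1,\ldots,v_{t-1}$.

\subsection{Technical Overview}

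\paragraph{Signing Block by Block.}
We keep the outer plan of~\cite{BJMSS22}. The input is cut into blocks of $n$
vectors. In each block, a fractional signing cancels the sum $w$ left by the
earlier blocks, and is then rounded to signs at a cost of
$O(\sqrt{\log(dn)})$. Most of the work in~\cite{BJMSS22} goes into the
fractional signing. They require it to cancel $w$ exactly while keeping all
prefixes small, and they show that the resulting random linear program is
feasible by duality, a second level of blocks, a net and chaining.

\paragraph{An Explicit Fractional Signing.}
Exact cancellation is not needed, since any error becomes part of the next $w$
and is dealt with by the next block. It is enough to cancel $w$ \emph{in
expectation}, and the choice
\[
y_t=-\tfrac1n\,v_t^\top\Sigma_t^{-1}w
\]
does so: each term $y_tv_t$ has mean $-w/n$. The expected trajectory is then
the straight segment from $w$ to $0$, so the prefixes need no separate
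constraints. The steps have size proportional to $1/n$, so the actual
trajectory stays close to this segment. The identity
$\E[vv^\top\Sigma^{-1}w]=w$ is familiar from unbiased estimators in linear
bandits~\cite{DHK07}, and biasing a sign against the current sum is the idea
behind the self-balancing walk~\cite{ALS21}.

\paragraph{Rounding with Convex Functions.}
The rounding statement is known: in~\cite{BJMSS22} it is derived from
Theorem~\ref{thm:ban} by the method of Lov\'asz, Spencer and
Vesztergombi~\cite{LSV86}. For a reader who grants it, the formula above is all
that is needed. We also give a direct proof, so that no discrepancy theorem is
assumed.

This proof follows Banaszczyk's scheme~\cite{Ban98,Ban12} of transforming a
convex body backwards in time and then choosing signs forwards. The version of
his transform that we use, which tolerates shifted signs, appears for convex
bodies in~\cite{OAI26}, building on~\cite{GFL26}; there too the shifts come
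from a linear feedback rule. We apply the transform to convex \emph{functions},
and track their Gaussian expectation. The required monotonicity then holds on
each line separately. For bodies and Gaussian measure it does not, and the
proofs in~\cite{Ban98,Szu25} rely on Ehrhard's symmetrization. Other
comparisons between signed sums and Gaussians appear in~\cite{Ade26,Erc26}.

\section{Preliminaries}

\paragraph{Notation.}
We write $[k]=\{1,\ldots,k\}$, and $A\succcurlyeq B$ if $A-B$ is positive
semidefinite. Throughout, $g$ denotes a Gaussian vector with law
$N(0,144\,I_d)$.

\paragraph{Basic Probabilistic Tools.}
Apart from Jensen's inequality and elementary properties of convex functions
and Gaussians, we use only the following.

\begin{proposition}[Azuma--Hoeffding inequality \cite{Hoe63,Azu67}]\label{prop:azuma}
If $X_1,\ldots,X_k$ are real martingale differences with $|X_t|\le c$, then
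$\p\big[|\sum_tX_t|>\lambda\big]\le2\exp\big(-\lambda^2/(2kc^2)\big)$ for all
$\lambda>0$.
\end{proposition}

\section{The Upper Bound}

We now prove Theorem~\ref{thm:main}. Put $\Delta:=24\sqrt{\ln(3dn)}$. The
choice of $n$ gives $n\ge6\cdot10^4\,d\,\eps^{-4}$, and in particular
$\Delta^2\le576\ln(3n^2)\le n$. Cut $[T]$ into consecutive blocks of length
$n$, the last of which may be shorter. We sign the blocks in order and
maintain two invariants.
\begin{description}
\item[Invariant 1:] At the start of a block, the signed sum so far has
$\ell_\infty$-norm at most $2\Delta$.
\item[Invariant 2:] Every prefix signed so far has $\ell_\infty$-norm at most
$4\Delta$.
\end{description}
Each block is handled by the following two lemmas.

\begin{lemma}[Fractional signing]\label{lem:frac}
Let $\{a+1,\ldots,a+b\}$ be a block. Condition on $v_1,\ldots,v_a$, and fix
$w\in\R^d$ with $\|w\|_\infty\le2\Delta$. For $t$ in the block, let
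$y_t:=-\frac1n\,v_t^\top\Sigma_t^{-1}w$. Then $|y_t|\le1/2$, and with
conditional probability at least $1-b\delta/T$,
\begin{equation}\label{eq:track}
\Big\|\frac kn\,w+\sum_{t=a+1}^{a+k}y_tv_t\Big\|_\infty\le\Delta
\qquad\text{for all }k\in[b].
\end{equation}
\end{lemma}

\begin{lemma}[Rounding]\label{lem:round}
Let $u_1,\ldots,u_b\in\R^d$ satisfy $\|u_t\|_2\le2$, and let
$y\in[-\frac12,\frac12]^b$. Then there is $x\in\pmone^b$ such that
\[
\Big\|\sum_{t\le k}(x_t-y_t)u_t\Big\|_\infty\le24\sqrt{\ln(3db)}
\qquad\text{for all }k\in[b].
\]
\end{lemma}

We first deduce the theorem, and then prove the lemmas in
Sections~\ref{sec:frac} and~\ref{sec:round}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both invariants hold initially. Suppose that they hold at the start of the
block $\{a+1,\ldots,a+b\}$, and that $x_1,\ldots,x_a$ are determined by
$v_1,\ldots,v_a$. Apply Lemma~\ref{lem:frac} with $w=\sum_{t\le a}x_tv_t$. If
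\eqref{eq:track} fails, we give up. Otherwise, we round $y$ on this block by
Lemma~\ref{lem:round}. We take the lexicographically first valid signing, so
the new signs are determined by $v_1,\ldots,v_{a+b}$. For $k\in[b]$,
\[
\sum_{t\le a+k}x_tv_t=\Big(1-\frac kn\Big)w
+\Big(\frac kn\,w+\sum_{t=a+1}^{a+k}y_tv_t\Big)
+\sum_{t=a+1}^{a+k}(x_t-y_t)v_t .
\]
The three terms have $\ell_\infty$-norm at most $2\Delta$, $\Delta$ and
$\Delta$, which gives Invariant~2. If another block follows, then $b=n$ and the
first term vanishes at $k=n$, which gives Invariant~1.

The block lengths add up to $T$, so we give up with probability at most
$\delta$. If we never give up, every prefix has norm at most
$4\Delta=96\sqrt{\ln(3dn)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:frac}}\label{sec:frac}

\begin{proof}
Since $\|v_t\|_2\le2$, $\Sigma_t\succcurlyeq\eps^2I_d$ and
$\|w\|_2\le2\Delta\sqrt d$, we have
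\[
|y_t|\le\eta:=\frac{4\Delta\sqrt d}{n\eps^2}
\le4\sqrt{\frac{d}{n\eps^4}}\le\frac12 ,
\]
where we used $\Delta\le\sqrt n$. The matrix $\Sigma_t$ is determined by
$v_1,\ldots,v_{t-1}$, so
\[
\E[y_tv_t\mid v_1,\ldots,v_{t-1}]
=-\frac1n\,\E[v_tv_t^\top\mid v_1,\ldots,v_{t-1}]\,\Sigma_t^{-1}w=-\frac wn .
\]
Each coordinate of $y_tv_t$ is at most $2\eta$ in absolute value. Hence each
coordinate of $y_tv_t+w/n$ is a martingale difference bounded by $4\eta$. By
Proposition~\ref{prop:azuma}, for a given $k\le n$, a given coordinate of the
vector in~\eqref{eq:track} exceeds $\Delta$ in absolute value with probability
at most
\[
2\exp\Big(-\frac{\Delta^2}{32\,n\eta^2}\Big)
=2\exp\Big(-\frac{n\eps^4}{512\,d}\Big)\le\frac{\delta}{dT}.
\]
A union bound over the $d$ coordinates and the $b$ values of $k$ finishes the
proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round} via Convex Functions}\label{sec:round}

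For a convex function $F:\R^d\to[0,\infty)$ and a vector $u\in\R^d$, define
\[
(F*u)(z):=\min_{|s|\le3/2}\ \max\big\{F(z+(s-1)u),\ F(z+(s+1)u)\big\}.
\]
The minimum is attained because $F$ is continuous.

\begin{proposition}[One step]\label{prop:step}
Let $F:\R^d\to[0,\infty)$ be convex, with $F(z)\to\infty$ as
$\|z\|_2\to\infty$, and let $\|u\|_2\le2$. Then:
\begin{enumerate}
\item[(a)] $F*u$ is convex and nonnegative.
\item[(b)] For all $z\in\R^d$ and $y\in[-\frac12,\frac12]$, some $x\in\pmone$
satisfies $F(z+(x-y)u)\le(F*u)(z)$.
\item[(c)] $\E\,(F*u)(g)\le\E\,F(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $\phi(z):=\sum_{j=1}^d\exp(z_j^2/576)$. This function is convex, and
$\E\,\phi(g)=\sqrt2\,d$ because $\E\exp(Z^2/4)=\sqrt2$ for a standard normal
$Z$. Going backwards, define
\[
F_b:=\phi,\qquad F_{t-1}:=\phi+F_t*u_t\quad(t=b,\ldots,1).
\]
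By (a), every $F_t$ is convex and at least $\phi$, so
Proposition~\ref{prop:step} applies at every step. Jensen's inequality and (c)
give
\[
F_0(0)\le\E\,F_0(g)\le(b+1)\sqrt2\,d\le3db .
\]
Going forwards from $z_0:=0$, use (b) to choose $x_t\in\pmone$ so that
$z_t:=z_{t-1}+(x_t-y_t)u_t$ satisfies
\[
F_t(z_t)\le(F_t*u_t)(z_{t-1})\le F_{t-1}(z_{t-1}).
\]
Then $\exp(\|z_k\|_\infty^2/576)\le\phi(z_k)\le F_k(z_k)\le F_0(0)\le3db$ for
every $k$, which is the claimed bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
(a) The maximum in the definition is nonnegative and jointly convex in $(z,s)$.
Minimizing over $s$ in an interval preserves both properties.

\smallskip
(b) Let $s$ attain the minimum. Since $|s+y|\le2$, some $x\in\pmone$ is within
distance $1$ of $s+y$. Thus $x-y\in[s-1,s+1]$, and a convex function on a
segment is at most the larger of its values at the endpoints.

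\smallskip
(c) We may assume $u\ne0$. Write $g=g^\perp+\xi u$ with $g^\perp$ orthogonal to
$u$. The scalar $\xi$ is a Gaussian independent of $g^\perp$, with standard
deviation $12/\|u\|_2\ge6$. Its density is therefore at most
$1/(6\sqrt{2\pi})<1/15$. Fix $g^\perp$, and put
\[
f(r):=F(g^\perp+ru),\qquad
h(r):=(F*u)(g^\perp+ru)=\min_{|s|\le3/2}\max\{f(r+s-1),f(r+s+1)\}.
\]
It suffices to show that $\E\,h(\xi)\le\E\,f(\xi)$.

Let $r_0$ minimize $f$. The function $D(r):=f(r+1)-f(r-1)$ is continuous and
nondecreasing, and $D(r_0-1)\le0\le D(r_0+1)$. So there is an $m$ with
$|m-r_0|\le1$ and $f(m-1)=f(m+1)$. Put
\[
\kappa:=f(m+1)-f(r_0)\ge0 .
\]
From its minimum at $r_0$, the function $f$ rises by $\kappa$ to each of the
points $m\pm1$, over a distance of at most $2$. By convexity, its slope is at
least $\kappa/2$ to the right of $m+1$, and at most $-\kappa/2$ to the left of
$m-1$. We now compare $h(r)$ with $f(r)$.

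\smallskip\noindent\textbf{Case (1): $|r-m|\le3/2$.}
Taking $s=m-r$ gives $h(r)\le f(m+1)=f(r_0)+\kappa\le f(r)+\kappa$.

\smallskip\noindent\textbf{Case (2): $|r-m|>3/2$.}
By symmetry, suppose that $r>m+3/2$, and take $s=-3/2$. Since
$D(r-\frac32)\ge D(m)=0$ and $r-\frac12>m+1$, we get
\[
h(r)\le\max\big\{f(r-\tfrac52),f(r-\tfrac12)\big\}
=f(r-\tfrac12)\le f(r)-\kappa/4 .
\]

By the density bound, $\xi$ falls in Case (1) with probability at most
$3/15=1/5$. Hence
\[
\E\,h(\xi)\le\E\,f(\xi)+\frac15\cdot\kappa-\frac45\cdot\frac\kappa4
=\E\,f(\xi).\qedhere
\]
\end{proof}

\section{Open Problems and Future Directions}

\paragraph{Removing the Noise.}
Randomness of the input is used only in Lemma~\ref{lem:frac}, where it lets
every block push in every direction. We do not know whether the assumption can
be dropped altogether.

\begin{open}
Is $\predisc(v_1,\ldots,v_T)=O(\sqrt{\log(2d)})$ for all $T$ and all
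$v_1,\ldots,v_T\in\B_2^d$?
\end{open}

\paragraph{Limited Lookahead.}
Our proof is an existence proof: it uses the matrices $\Sigma_t$, and we make
no claim that the functions $F_t$ can be evaluated efficiently. However, each
sign depends on fewer than $n=O(d\,\eps^{-4}\log(2dT/\delta))$ future vectors.
It would be interesting to determine the least lookahead for which the bound of
Theorem~\ref{thm:smooth} can be achieved.

{\small
\begin{thebibliography}{BJM+22}

\bibitem[Ade26]{Ade26}
I.~Aden-Ali.
Optimal online discrepancy minimization in linear time.
arXiv:2607.04388, 2026.

\bibitem[ALS21]{ALS21}
R.~Alweiss, Y.~P. Liu, and M.~Sawhney.
Discrepancy minimization via a self-balancing walk.
In \emph{Proceedings of STOC}, 2021.

\bibitem[Azu67]{Azu67}
K.~Azuma.
Weighted sums of certain dependent random variables.
\emph{T\^ohoku Mathematical Journal}, 19:357--367, 1967.

\bibitem[Ban98]{Ban98}
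W.~Banaszczyk.
Balancing vectors and Gaussian measures of $n$-dimensional convex bodies.
\emph{Random Structures \& Algorithms}, 12(4):351--360, 1998.

\bibitem[Ban12]{Ban12}
W.~Banaszczyk.
On series of signed vectors and their rearrangements.
\emph{Random Structures \& Algorithms}, 40(3):301--316, 2012.

\bibitem[BG81]{BG81}
I.~B\'ar\'any and V.~S. Grinberg.
On some combinatorial questions in finite-dimensional spaces.
\emph{Linear Algebra and its Applications}, 41:1--9, 1981.

\bibitem[BJM+22]{BJMSS22}
N.~Bansal, H.~Jiang, R.~Meka, S.~Singla, and M.~Sinha.
Prefix discrepancy, smoothed analysis, and combinatorial vector balancing.
In \emph{Proceedings of ITCS}, LIPIcs 215, 13:1--13:22, 2022.
Full version: arXiv:2111.07049.

\bibitem[DHK07]{DHK07}
V.~Dani, T.~P. Hayes, and S.~M. Kakade.
The price of bandit information for online optimization.
In \emph{Proceedings of NIPS}, 2007.

\bibitem[Erc26]{Erc26}
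E.~Ercan.
Vector balancing in convex order.
arXiv:2609.38228, 2026.

\bibitem[GFL26]{GFL26}
Guo, Fang, and Lu.
Preprint proving the Koml\'os conjecture, September 2026.
See the account in~\cite{KL26}.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[KL26]{KL26}
S.~R. Karingula and S.~Lovett.
An elementary proof of the Koml\'os conjecture.
arXiv:2609.20979, 2026.

\bibitem[LSV86]{LSV86}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi.
Discrepancy of set-systems and matrices.
\emph{European Journal of Combinatorics}, 7(2):151--160, 1986.

\bibitem[Ope26]{OAI26}
OpenAI.
The Euclidean Steinitz--Bergstr\"om theorem.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Spe77]{Spe77}
J.~Spencer.
Balancing games.
\emph{Journal of Combinatorial Theory, Series B}, 23(1):68--74, 1977.

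\bibitem[Szu25]{Szu25}
M.~Szusterman.
Monotonicity of the Gaussian measure under Banaszczyk transforms.
arXiv:2510.00842, 2025.

\end{thebibliography}
}
\end{document}
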